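\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand\bbA{{\mathbb A}}
\newcommand\bbC{{\mathbb C}}
\newcommand\bbP{{\mathbb P}}
\newcommand\sE{{\mathscr E}}
\newcommand\sF{{\mathscr F}}
\newcommand\sN{{\mathscr N}}
\newcommand\sO{{\mathscr O}}
\newcommand\sQ{{\mathscr Q}}
\newcommand\sS{{\mathscr S}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ev}{ev}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=*}

\title{Fano manifolds containing two subvarieties at maximal distance}
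\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J45, 14M17, 14L30}
\keywords{Fano manifolds, rational curves, torus actions, rational homogeneous spaces}

\begin{document}

\begin{abstract}
The distance between two disjoint subvarieties of a complex Fano manifold $X$ is the least anticanonical degree of a chain of rational curves joining them. It is at most the sum of their codimensions. We classify the pairs attaining this bound when $X$ has Picard number one: either $X$ is a projective space, or the two subvarieties are the source and the sink of an equalized $\bbC^*$-action. As an application, we determine the Fano manifolds of Picard number one and pseudoindex $N$ which admit a non-constant morphism to a Grassmannian $\Gr(k,N)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are complex, and subvarieties are closed and irreducible. A Fano manifold $X$ is often determined by its rational curves of small degree. The basic example involves the pseudoindex $\iota_X$, that is, the least anticanonical degree of a rational curve on $X$.

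\begin{thm}[\cite{CMSB02}]\label{CMSB}
A Fano manifold $X$ of dimension $n$ with $\iota_X\geq n+1$ is isomorphic to $\bbP^n$.
\end{thm}

A special subvariety can have a similar effect. Fano manifolds containing a negative divisor $A$ of Picard number one were studied by Bonavero--Campana--Wi\'sniewski \cite{BCW02}, Tsukioka \cite{Tsu06} and Casagrande--Druel \cite{CD15}. J.~Liu \cite{Liu20} classified them when $A$ is homogeneous. Such a divisor is disjoint from some other divisor, and its position in $X$ is controlled by the short curves leaving it.

In higher codimension, large disjoint subvarieties exist even when $\rho(X)=1$, and then no extremal contraction is available to describe them. They are understood on rational homogeneous spaces, by means of Schubert calculus \cite{NO22,MOS22,HLL22}. This has led to extensions of Tango's theorem \cite{Tan74} on morphisms to Grassmannians; see also \cite{OT23}.

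In this paper we consider disjoint subvarieties $Z_1,Z_2$ of any codimension, with no assumption of smoothness or homogeneity. A \emph{chain} is a connected curve with rational components, and \emph{degree} means anticanonical degree. We define the \emph{distance} $d(Z_1,Z_2)$ to be the least degree of a chain meeting both $Z_1$ and $Z_2$.

A non-trivial $\bbC^*$-action on $X$ is \emph{equalized} if its weights on the tangent spaces at the fixed points belong to $\{-1,0,1\}$. Equivalently, every non-fixed point has trivial stabilizer. Its \emph{source} and its \emph{sink} are the fixed components containing the limits of a general orbit at $0$ and at $\infty$. Our main result is the description of the extremal case in the following theorem.

\begin{thm}\label{Main}
Let $X$ be a Fano manifold of dimension $n$, and let $Z_1,Z_2\subset X$ be disjoint subvarieties of codimensions $c_1,c_2$. Then
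\[
d(Z_1,Z_2)\leq c_1+c_2 .
\]
If $\rho(X)=1$, equality holds if and only if we are in one of the following cases.
\begin{enumerate}
\item $X\simeq\bbP^n$ and $\dim Z_1+\dim Z_2=n-1$.
\item $X$ carries an equalized $\bbC^*$-action with source $Z_1$ and sink $Z_2$.
\end{enumerate}
\end{thm}

Thus a numerical condition on two subvarieties produces a group action and, outside projective space, forces both subvarieties to be smooth. Equalized actions have been studied extensively, see for instance \cite{ORSW23,LiuY23}, but in those works the action is part of the hypotheses.

\begin{cor}\label{Drum}
Two subvarieties $Z_1,Z_2$ of a Fano manifold $X$ with $c_1+c_2<\iota_X$ intersect. Assume that they are disjoint, that $c_1+c_2=\iota_X$, that $\rho(X)=1$ and that $X\not\simeq\bbP^n$. Then $Z_1\sqcup Z_2$ is the whole fixed locus of an equalized $\bbC^*$-action. In particular, $X\setminus Z_2$ and $X\setminus Z_1$ are the total spaces of $\sN_{Z_1/X}$ and $\sN_{Z_2/X}$, and these two bundles have isomorphic projectivizations.
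\end{cor}

In the extremal case $X$ is therefore built from a variety with two projective bundle structures, in the same way as the drums of \cite{ORSW23}. The next statement extends the theorems of Tango, Naldi--Occhetta and Occhetta--Tondelli on morphisms between Grassmannians to arbitrary Fano sources.

\begin{cor}\label{Tango}
Let $X$ be a Fano manifold and let $f\colon X\to\Gr(k,N)$ be a non-constant morphism. Then $N\geq\iota_X$. If $N=\iota_X$ and $\rho(X)=1$, then one of the following holds:
\begin{enumerate}
\item $X\simeq\bbP^{N-1}$;
\item $f$ is an isomorphism;
\item $N=2k$ and $X$ is the spinor variety $\OG(k,2k+1)$.
\end{enumerate}
\end{cor}

All three cases occur. When $Z_1$ and $Z_2$ are points, Theorem \ref{Main} can be combined with a theorem of Y.~Liu \cite{LiuY23}.

\begin{cor}\label{Tube}
A Fano manifold of dimension $n$ and Picard number one contains two points at distance $2n$ if and only if it is an irreducible Hermitian symmetric space of tube type.
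\end{cor}

To obtain the inequality, we let two marked points collide on a rational curve through a very general point. The dimension count is modelled on \cite[Section 3]{OAI26}, where bubbles are replaced by common zeros of polynomials, as in \cite{Giv96}. In the extremal case the shortest chains cover $X$, and rescaling them gives a vector field on a finite cover of $X$. We then descend this vector field to $X$. This follows from work of Hwang and Mok \cite{HM04,Hwa09}, which relies on \cite{CMSB02}, unless the variety of minimal rational tangents is a union of positive-dimensional linear spaces. We supply the argument for that case in Section \ref{s.descent}. We do not classify the extremal pairs when $\rho(X)\geq2$.

\section{Examples and descent criterion}

\subsection{Examples}

We first check that equalized actions attain the bound.

\begin{lemma}\label{Converse}
Let $X$ be a Fano manifold with an equalized $\bbC^*$-action. If its source $Z_1$ and its sink $Z_2$ have codimensions $c_1$ and $c_2$, then a general orbit closure has degree $c_1+c_2$, and $d(Z_1,Z_2)=c_1+c_2$.
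\end{lemma}

\begin{proof}
For a fixed component $F$, let $w(F)$ be the sum of the weights on $T_X|_F$. Then $w(Z_1)=c_1$ and $w(Z_2)=-c_2$. Since stabilizers are trivial, the closure of an orbit going from $F$ to $F'$ has degree $w(F)-w(F')$. This proves the first assertion.

A connected curve meeting $Z_1$ and $Z_2$ specializes under the action to a connected invariant cycle of the same degree, which still meets both. Every component of this cycle is either pointwise fixed or an orbit closure. Its degree is therefore at least $w(Z_1)-w(Z_2)$.
\end{proof}

\begin{example}\label{Ex-Pn}
Two disjoint subvarieties of $\bbP^n$ are at distance $n+1$. Hence they attain the bound exactly when their dimensions add up to $n-1$. They need not be linear or smooth. Taking products with another Fano manifold shows that the dichotomy of Theorem \ref{Main} fails when $\rho(X)\geq2$.
\end{example}

\begin{example}
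The split $\bbP^1$-bundles over a homogeneous space $A$ which appear in \cite{Liu20} carry a fiberwise $\bbC^*$-action. So do their blow-ups along a smooth divisor of a fixed section. These actions are equalized, and they give extremal pairs with $c_1=c_2=1$, one member of which is the negative divisor $A$.
\end{example}

\begin{example}
Let $H\subset\bbC^N$ be a hyperplane and let $p\notin H$. The subvarieties $\{S\subset H\}$ and $\{S\ni p\}$ of $\Gr(k,N)$ are disjoint, and their codimensions add up to the pseudoindex $N$.

The spinor variety $\OG(k,2k+1)$ has pseudoindex $2k$. Projection from a non-isotropic vector of $\bbC^{2k+1}$ defines a non-constant morphism from it to $\Gr(k,2k)$.
\end{example}

\subsection{Descent of vector fields}\label{s.descent}

Let $X$ be a Fano manifold with $\rho(X)=1$. Fix a minimal dominating family of rational curves, and let $\mathcal C_x$ be its variety of minimal rational tangents at a general point $x$. We use the following results.

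\begin{thm}\label{Known}
\leavevmode
\begin{enumerate}
\item \cite[Theorem 1.3]{Hwa09}, see also \cite{HM04}. Assume that $X\not\simeq\bbP^n$ and that $\mathcal C_x$ is finite or is not a union of linear subspaces. Then $H^0(Y,\pi^*T_X)=\pi^*H^0(X,T_X)$ for every surjective morphism $\pi\colon Y\to X$ from a projective variety.
\item \cite[Theorem 3.1]{Ara06}, \cite[Propositions 2.1 and 2.2]{Hwa07}. Assume that $\mathcal C_x$ is a union of $m$ linear subspaces of dimension $k-1$. Then these subspaces are pairwise disjoint. Moreover, there are a $\bbP^k$-bundle $\varphi\colon P\to T$ over a smooth quasi-projective variety and a dominant morphism $\mu\colon P\to X$ of degree $m$ with the following properties: lines in the fibers of $\varphi$ map to minimal rational curves, and the fibers through the $m$ points of $\mu^{-1}(x)$ give the $m$ components of $\mathcal C_x$.
\end{enumerate}
\end{thm}

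\begin{prop}\label{Descent}
Let $X\not\simeq\bbP^n$ be a Fano manifold with $\rho(X)=1$, and let $\pi\colon Y\to X$ be a finite surjective morphism from a normal variety. Then every section of $\pi^*T_X$ is the pull-back of a vector field on $X$.
\end{prop}

\begin{proof}
We may assume that we are in case (2) of Theorem \ref{Known}, with $k\geq2$. A line $\ell$ in a fiber of $\varphi$ has degree $k+1$ in $X$, so the ramification divisor of $\mu$ has degree zero on $\ell$. After shrinking $T$, the morphism $\mu$ is \'etale. We have $m\geq2$: if $\mu$ were an open immersion, then $\rho(X)=1$ would force $T$ to be a point, and $X$ would be $\bbP^k$.

After enlarging $Y$, we may assume that $\pi$ is Galois with group $\Gamma$ and that $\bbC(Y)$ contains $\bbC(P)$. Put $V=H^0(Y,\pi^*T_X)$ and view its elements as derivations of $\bbC(Y)$. We assume that $\Gamma$ acts non-trivially on $V$ and seek a contradiction. Since $X$ is smooth and simply connected, $\Gamma$ is generated by the inertia groups of the prime divisors of $Y$. As in \cite{Hwa09}, we begin with the vanishing of sections along ramification divisors.

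\medskip\noindent
\emph{Step 1. The leaves.} Number the $m$ embeddings of $\bbC(P)$ in $\bbC(Y)$ over $\bbC(X)$. The group $\Gamma$ permutes them transitively. The normalization of $P$ with respect to the $j$-th embedding is an open subset $Y_j\subset Y$, proper over $T$. Let $Y_j\to T_j$ be the Stein factorization and put $K_j=\bbC(T_j)$. We call its general fibers the \emph{$j$-leaves}, and we denote their tangent distribution by $\sF_j$. At a general point, $\sF_i\cap\sF_j=0$ for $i\neq j$.

Let $V_j\subset V$ be the subspace of derivations killing $K_j$, so that $V_i\cap V_j=0$ for $i\neq j$. A prime divisor $R\subset Y$ is \emph{$j$-horizontal} if $\ord_R$ is trivial on $K_j$, that is, if $R$ meets the $j$-leaves. We have three properties.

\begin{enumerate}[label=(\alph*)]
\item \emph{The image of $\theta\in V$ in the pull-back of $T_T$ to $Y_j$ is constant along the $j$-leaves.} This holds because the leaves are projective and connected. Consequently $\theta(K_j)\subset K_j$, and $\theta\in V_j$ if $\theta$ vanishes along a $j$-horizontal divisor. Moreover, $[V_i,V_j]=0$ for $i\neq j$, since such a bracket kills both $K_i$ and $K_j$.

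\item \emph{Every prime divisor $R$ is $j$-horizontal for some $j$.} Indeed, $\pi(R)$ is ample, so a component of $\mu^{-1}(\pi(R))$ dominates $T$. Hence a conjugate of $R$ is $1$-horizontal. In particular, $\bigcap_jK_j=\bbC$.

\item \emph{If $R$ is not $j$-horizontal, every $\theta\in V_j$ is a regular vector field tangent to $R$ at the general point of $R$.} Take local coordinates $(s,z)$ with $R=\{s=0\}$ and $\pi(s,z)=(t,z)$, where $t=s^e$. Write $\theta=\alpha\partial_t+\sum\beta_i\partial_{z_i}$ with regular coefficients. There is $u\in K_j$ of the form $u=s^bv$, with $b\neq0$ and $v$ a unit. Then
\[
0=\frac{\theta(u)}u=\frac{\alpha}{et}\,(b+s\partial_s\log v)+\sum\beta_i\partial_{z_i}\log v .
\]
Hence $\alpha/t$ is regular, and $\alpha\partial_t=(\alpha/et)\,s\partial_s$.
\end{enumerate}

If $h$ belongs to the inertia group of $R$, then $(h-1)V$ vanishes along $R$. Suppose that $h$ acts non-trivially on $V$. By (a) and (b), $R$ is then horizontal for exactly one index $j$, which we call its \emph{type}, and
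\begin{equation}\label{type}
(h-1)V\subset V_j .
\end{equation}
In particular, the $V_j$ are non-zero. The kernel of $\Gamma\to{\rm GL}(V)$ therefore fixes every index. After dividing $Y$ by this kernel, we may assume that $\Gamma$ acts faithfully on $V$. Every ramification divisor then has a type.

\medskip\noindent
\emph{Step 2. Commuting vector fields on $Y$.} Set
\[
A=\sum_j\Big(V_j\cap\sum_{i\neq j}V_i\Big).
\]
By (a), the elements of $A$ commute. For each $j$ we have $A\subset\sum_{i\neq j}V_i$. Hence, by (c) and normality, the elements of $A$ are regular vector fields on $Y$, tangent to all ramification divisors.

Some inertia element $h$ moves an index, say $h(2)=3$. The type of the corresponding divisor is fixed by $h$, so we may call it $1$. By \eqref{type}, we have $0\neq(h-1)V_2\subset A\cap V_1$. Thus $\Gamma$ acts non-trivially on $A$.

Choose a non-trivial irreducible subrepresentation $W\subset A$, and put
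\[
r=\dim W,\qquad W_j=W\cap V_j,\qquad a=\dim W_j .
\]
The number $a$ is independent of $j$, and it is positive by \eqref{type}. The map $h-1\colon W_2\to W_1$ is injective, hence bijective. Therefore
\begin{equation}\label{Phi}
W_1=(h-1)W,\qquad \Phi:=W_2\oplus W_3=W_1\oplus W_2=W_1\oplus W_3 .
\end{equation}

We claim that $\kappa_j(y)=\{\theta\in W_j\mid\theta(y)=0\}$ is zero for general $y\in Y$. For $i\neq j$ we can write
\[
\kappa_j(y)=\{\theta\in W_j\mid\theta(y)\in\sF_i\}.
\]
So $\kappa_j$ is constant along the $i$-leaves, by (a). Taking $i=2$, we also see that the isomorphism $W_1\simeq\Phi/W_2\simeq W_3$ identifies $\kappa_1(y)$ with $\kappa_3(y)$. Hence $\kappa_1$ is constant along the $1$-leaves as well. By (b) it is independent of $y$, and the claim follows.

\medskip\noindent
\emph{Step 3. The action on a leaf.} Let $\sE$ be the dual of the reflexive sheaf $\Hom_\Gamma(W,\pi_*\sO_Y)$. It has rank $r$, and it is a summand of the sheaf attached to a covering in \cite{Laz80}. We shall use an elementary fact. For a Galois cover $C\to\bbP^1$ with $C$ smooth and connected, the bundle associated in this way with a representation without invariants is ample, because its dual has no sections.

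Let $F'$ be a $1$-leaf over a general fiber $F\simeq\bbP^k$ of $\varphi$. The Galois group $\Gamma_F$ of $F'\to F$ is the subgroup of $\Gamma$ fixing $K_1$ pointwise. It contains $h$, and it acts trivially on $W/W_1$ by (a). By \eqref{Phi}, we get $W=W^{\Gamma_F}\oplus W_1$. Accordingly, outside codimension two,
\[
\mu^*\sE|_F\simeq\sO_F^{\,r-a}\oplus\sE_1 .
\]
By Bertini's theorem, the rank $a$ sheaf $\sE_1$ is ample on a general line.

Let $B_F$ be the branch divisor of $F'\to F$. It has degree at least two, since $\Gamma_F\neq1$. The inclusion $W_1\subset V_1$ gives a map $\sE_1\to T_F(-\log B_F)$, which is injective by Step 2. We have $a<k$, because otherwise $k\leq\deg\sE_1\leq k-1$. Since $H^0(\bbP^k,\wedge^aT_{\bbP^k}(-a-1))=0$, we obtain $\deg\sE_1=a$, that is,
\begin{equation}\label{degE}
c_1(\sE)\cdot\ell=a .
\end{equation}

As $W_1$ is commutative, the saturation of $\sE_1$ in $T_F$ is a foliation of rank $a$ with determinant $\sO(a)$. Such a foliation is induced by a linear projection \cite[Th\'eor\`eme 3.8]{DC05}. Hence $\sE_1=\Lambda\otimes\sO(1)$ outside codimension two, for an $a$-dimensional subspace $\Lambda\subset\bbC^{k+1}$. This sheaf is tangent to $B_F$, so $B_F$ is a cone with vertex $\bbP(\Lambda)$.

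Now $F\setminus\bbP(\Lambda)$ is the total space of $\Lambda\otimes\sO(1)$ over $\bbP^{k-a}$. Over this open set, the cover $F'$ is pulled back from a normal cover $G\to\bbP^{k-a}$. The sections of $\Lambda\otimes\sO(1)$ on this part of $F'$ form the space
\[
\big(\Lambda\otimes H^0(G,\sO(1))\big)\oplus(\Lambda\otimes\Lambda^*).
\]
The group $\Gamma_F$ acts trivially on the second summand, so $W_1$ lies in the first. In other words, $W_1$ acts by translations along the fibers of the projection. For general $y\in F'$, evaluation at $y$ identifies $W_1$ with $\Lambda$, up to a scalar. The orbit of $y$ under a non-zero $\theta\in W_1$ maps isomorphically onto an affine line of $F$, whose point at infinity is $[\theta(y)]\in\bbP(\Lambda)$.

It follows that the elements of each $W_j$ generate algebraic actions of the additive group. They commute and span $W$, so the vector group $W$ acts algebraically on $Y$. Embed $Y\subset\bbP(E)$ by $|-q\pi^*K_X|$ for some $q\gg0$. Then $W$ acts on the vector space $E$ by commuting nilpotent endomorphisms. For a subspace $U\subset W$, put
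\[
\delta(U)=\max\{j\mid\theta^j\neq0\text{ for some }\theta\in U\}.
\]
For general $\theta\in U$ and general $y=[\tilde y]\in Y$, the morphism
\[
f_{\theta,y}\colon\bbP^1\to X,\qquad t\mapsto\pi([\exp(t\theta)\tilde y]),
\]
has degree $\delta(U)/q$. It is free, since $y$ can be moved in every direction. In particular, $\delta(\gamma U)=\delta(U)$ for $\gamma\in\Gamma$, and $\delta(W_j)=M$, where $M=q(k+1)$.

\medskip\noindent
\emph{Step 4. We have $\delta(\Phi)<2M$.} Clearly $\delta(\Phi)\leq2M$. Suppose that equality holds, and take $\theta\in\Phi$ and $y$ general. Then $f=f_{\theta,y}$ has degree $2k+2$. For $\nu=1,2$, let $T^\nu\subset T_{X,\pi(y)}$ be the space of values at $0$ of the sections of $f^*T_X$ vanishing to order at least $\nu$ at $\infty$. Since $f$ is free,
\begin{equation}\label{orders}
\dim T^1+\dim T^2\leq2k+2 .
\end{equation}

Choose distinct $i,j\in\{1,2,3\}$ and write $\theta=\theta_i+\theta_j$ according to \eqref{Phi}. Then $\theta_j^M\theta_i^M\tilde y\neq0$. So the map
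\[
(s,t)\mapsto[\exp(s\theta_i+t\theta_j)\tilde y]
\]
is regular at $(\infty,\infty)\in\bbP^1\times\bbP^1$, with value $[\theta_j^M\theta_i^M\tilde y]$. As $\partial_s$ has a double zero at infinity, we get $\theta_i(y)\in T^2$.

Next move $y$ in any direction along its $i$-leaf, and adjust $\theta_i$ so that $[\theta_i(y)]\in\bbP(\Lambda)$ stays fixed. The end point $[\theta_i^M\tilde y]$ of the $\theta_i$-orbit lies in the finite fiber of the leaf over this point, so it does not move. Hence $f(\infty)$ does not move either, and $\sF_i\subset T^1$.

Thus $\dim T^1\geq2k$, and \eqref{orders} gives $\dim T^2\leq2$. Write $\theta=\theta_2+\theta_3=\theta_1'+\theta_2'$, with $\theta_1'\in W_1$ and $\theta_2'\in W_2$. The values of $\theta_2,\theta_3,\theta_1'$ at $y$ lie in $T^2$, and evaluation at $y$ is injective on $\Phi$. Hence $\theta_1'=\alpha\theta_2+\beta\theta_3$, necessarily with $\alpha\beta\neq0$. But then $(\theta_1')^{2M}$ is a non-zero multiple of $\theta_2^M\theta_3^M$, contrary to $\delta(W_1)=M$.

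\medskip\noindent
\emph{Step 5. We have $2a\,\delta(W)\leq r\,\delta(\Phi)$.} Let $p(\theta)$ be a non-zero matrix coefficient of $\theta^{\delta(W)}$, and put $Q=\prod_{\gamma\in\Gamma}p\circ\gamma$. This is a $\Gamma$-invariant homogeneous polynomial on $W$ of degree $|\Gamma|\,\delta(W)$. Its degree in the directions of $\Phi$ is at most $|\Gamma|\,\delta(\Phi)$.

Choose a $\Gamma$-invariant Hermitian metric on $W$ and orthonormal coordinates $x_1,\dots,x_r$ such that the first $2a$ axes span $\Phi$. Equip the polynomials with the inner product for which $\partial_i$ is adjoint to multiplication by $x_i$. The Hermitian form $w\mapsto\|\partial_wQ\|^2$ is $\Gamma$-invariant, so it is proportional to the metric by Schur's lemma. Therefore
\[
\frac{2a}{r}\,\deg Q\cdot\|Q\|^2=\sum_{i\leq2a}\|\partial_iQ\|^2
=\Big\langle\sum_{i\leq2a}x_i\partial_iQ,\,Q\Big\rangle\leq|\Gamma|\,\delta(\Phi)\,\|Q\|^2 .
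\]

\medskip\noindent
\emph{Step 6. Conclusion.} Take $\theta\in W$ and $y\in Y$ general. Let $\Sigma\subset Y$ be the closure of the set of end points $[\theta^{\delta(W)}\tilde y]$. It is irreducible and $\Gamma$-invariant.

Let $B$ be a component of the branch divisor of $\pi$. Since $\pi^{-1}(B)$ is $W$-invariant and $B$ is ample, the curve $f=f_{\theta,y}$ meets $B$ precisely at $t=\infty$. So $\Sigma$ lies in one component of $\pi^{-1}(B)$, and by invariance it lies in all of them. It follows that every inertia group fixes $\Sigma$ pointwise, and hence so does $\Gamma$. Thus $f(\infty)$ has a single preimage in $Y$, and $\bbP^1\times_XY$ is connected.

Let $H$ be the component of the space of free morphisms which contains $f$. The evaluation $H\times\bbP^1\to X$ is smooth, so $\mathcal Y=(H\times\bbP^1)\times_XY$ is normal. The Stein factorization $H'\to H$ of $\mathcal Y\to H$ is normal and has one point over $f$. It has a local analytic section through that point, because $\pi$ is \'etale at $y$. Hence $H'=H$.

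Consequently, the pull-back of $Y$ to a general member of $H$ is a smooth connected curve. So $\sE$ is ample on this member, and its degree there is at least $r$. Since $\rho(X)=1$, this degree equals $a\,\delta(W)/M$ by \eqref{degE}. Steps 5 and 4 now give
\[
r\leq\frac{a\,\delta(W)}{M}\leq\frac{r\,\delta(\Phi)}{2M}<r,
\]
a contradiction.
\end{proof}

\section{Proof of Theorem \ref{Main}}

Put $d=d(Z_1,Z_2)$. Let $\overline M$ be the space of two-pointed stable maps of genus zero and degree $d$ whose marked points go to $Z_1$ and $Z_2$, respectively \cite{FP97}. It is proper, so the union $L\subset X$ of the images of these maps is closed.

\subsection{The inequality}

\begin{prop}\label{Inequality}
For a Fano manifold $X$ of any Picard number, we have $d\leq c_1+c_2$. If equality holds, then $L=X$.
\end{prop}

\begin{proof}
Let $x\notin Z_1\cup Z_2$ be a very general point, so that every rational curve through $x$ is free \cite[II.3.11]{Kol96}. The space $H_e$ of morphisms $f\colon\bbP^1\to X$ of degree $e\geq0$ with $f(\infty)=x$ is then empty or smooth of pure dimension $e$.

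Embed $X\subset\bbP^N$ by $|-qK_X|$, with $x=[1:0:\dots:0]$. Let $\bbA_e$ be the affine space of tuples of polynomials $(P_0,\dots,P_N)$ such that $P_0$ is monic of degree $qe$ and the other entries have smaller degree. Then $H_e$ is a locally closed subset of $\bbA_e$. Consider
\[
\{(f,b)\in H_e\times\bbA^1\mid f(0)\in Z_1,\ f(b)\in Z_2\}.
\]
This set is non-empty for some $e$, because $X$ is rationally connected \cite[V.2.13, IV.3.9]{Kol96}. Let $S$ be one of its irreducible components. As $X\times X$ is smooth, we have $\dim S\geq e+1-c_1-c_2$.

The $\bbC^*$-action
\[
\lambda\cdot(P(t),b)=(\lambda^{qe}P(t/\lambda),\lambda b)
\]
preserves $S$. As $\lambda\to0$, it contracts $\bbA_e\times\bbA^1$ to a point with $b=0$. Hence $\overline S\cap\{b=0\}$ is non-empty, and it has a component $D$ with
\begin{equation}\label{lower}
\dim D\geq e-c_1-c_2 .
\end{equation}

Let $P\in D$. After dividing its entries by their monic greatest common divisor $Q$, we obtain a morphism $g\in H_{e'}$ for some $e'\leq e$. Approach $P$ along a curve in $S$, and take the stable limit of the graphs in $\bbP^1\times X$, marked at $0$ and $b$. Away from the roots of $Q$, the maps converge to $g$. Over each root $a_i$, the limit contains a tree of some degree $d_i\geq1$. Counting the zeros of a general linear form shows that $a_i$ has multiplicity $qd_i$ in $Q$.

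Both marked points of the limit lie over $0$, and they map to the disjoint sets $Z_1$ and $Z_2$. So $0$ is a root of $Q$, say $a_0=0$. The tree over it joins $Z_1$ to $Z_2$ and passes through $g(0)$. In particular, $d_0\geq d$.

Let $a_1,\dots,a_s$ be the other roots. The integers $e',s,d_0,\dots,d_s$ are constant on a dense open subset of $D$. On this subset $P$ is determined by $g$ and $a_1,\dots,a_s$. Since $e=e'+d_0+\dots+d_s$, we get
\begin{equation}\label{upper}
\dim D\leq e'+s\leq e-d_0\leq e-d .
\end{equation}
Comparing \eqref{lower} and \eqref{upper} gives $d\leq c_1+c_2$.

Assume now that $d=c_1+c_2$. Then all the inequalities in \eqref{upper} are equalities. Hence $d_0=d$, and the maps $g$ are dense in a component $H'$ of $H_{e'}$. Since $L$ is closed, it follows that $g(0)\in L$ for all $g\in H'$. The translations of $\bbA^1$ preserve $H'$, so $g(\bbA^1)\subset L$, and therefore $x=g(\infty)\in L$. As $x$ is very general, $L=X$.
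\end{proof}

\subsection{Case $d(Z_1,Z_2)=c_1+c_2$}

\begin{lemma}\label{Chains}
The domain of a member of $\overline M$ is a string of projective lines, with the marked points on its two ends. Each component maps birationally onto its image. In particular, $\overline M$ is a projective scheme with a universal curve $\mathcal U$. If $d=c_1+c_2$, the evaluation $\ev\colon\mathcal U\to X$ is surjective and its general fiber is finite.
\end{lemma}

\begin{proof}
The string of components joining the two marked points has degree at least $d$, so it carries the whole degree. By stability there are no other components, and no component of the string is contracted. A multiple cover would give a chain of smaller degree. Hence these stable maps have no automorphisms, and the universal curve exists. If $d=c_1+c_2$, then $\ev$ is surjective by Proposition \ref{Inequality}.

Let $B_j$ be the union of $Z_j$ and of all chains of degree less than $d$ meeting $Z_j$. It is closed. It is different from $X$, since it misses the other subvariety. Take $x\notin B_1\cup B_2$. A member of $\overline M$ through $x$ has irreducible domain, for otherwise a proper substring would join $x$ to $Z_1$ or to $Z_2$.

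Thus $\ev^{-1}(x)$ parametrizes pairwise distinct morphisms $f\colon\bbP^1\to X$ with
\[
f(0)\in Z_1,\qquad f(1)=x,\qquad f(\infty)\in Z_2 .
\]
If this projective scheme contained a curve $C$, the morphism $C\times\bbP^1\to X$ would contract $C\times\{1\}$. By the rigidity lemma, all the maps parametrized by $C$ would coincide, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
The inequality is Proposition \ref{Inequality}. By Example \ref{Ex-Pn} and Lemma \ref{Converse}, it remains to construct the action when $\rho(X)=1$, $X\not\simeq\bbP^n$ and $d=c_1+c_2$.

Choose a reduced irreducible component $M$ of $\overline M$ whose universal curve $U$ dominates $X$. By the proof of Lemma \ref{Chains}, the general fiber of the flat morphism $U\to M$ is irreducible. So $U$ is irreducible, and $\ev\colon U\to X$ is surjective and generically finite.

Let $\sigma_1,\sigma_2$ be the two sections of $U\to M$. Since the fibers are strings, $\omega_{U/M}(\sigma_1+\sigma_2)$ is trivialized by its section with residue $1$ along $\sigma_1$. The composition
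\[
\ev^*\Omega_X\to\Omega_{U/M}\to\omega_{U/M}(\sigma_1+\sigma_2)\simeq\sO_U
\]
is a section $\xi$ of $\ev^*T_X$. Parametrize a component $f\colon\bbP^1\to X$ of a string so that its special points are $0$, on the side of $\sigma_1$, and $\infty$. On this component, $\xi=f_*(t\partial_t)$.

Pull $\xi$ back to the normalization of $U$. It descends to the Stein factorization over $X$, and then, by Proposition \ref{Descent}, to a vector field $\xi_X$ on $X$. For every component $f$ of every member of $M$, we obtain
\[
\exp(s\xi_X)\,f(1)=f(e^s).
\]
These curves cover $X$, so $\exp(2\pi\sqrt{-1}\,\xi_X)$ is the identity. Thus $\xi_X$ generates a $\bbC^*$-action, which is algebraic because $\Aut(X)$ is a linear algebraic group. Every non-fixed point lies on one of the orbits $f(\bbC^*)$, and $f$ is birational onto its image. Hence the action is equalized.

Let $Y_1$ and $Y_2$ be its source and its sink. The limits of the general orbits are dense in $Y_1$ and $Y_2$, and they lie in $Z_1$ and $Z_2$. So $Y_j\subset Z_j$. By Lemma \ref{Converse}, the degree $d$ of a general orbit closure satisfies
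\[
\codim Y_1+\codim Y_2=d=c_1+c_2 .
\]
We conclude that $Y_1=Z_1$ and $Y_2=Z_2$.
\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{Drum}]
For disjoint subvarieties we have $\iota_X\leq d\leq c_1+c_2$. This gives the first assertion. In the extremal case, Theorem \ref{Main} gives an equalized action. As $d=\iota_X$, all members of $M$ are irreducible. They are orbit closures covering $X$, so there is no fixed point outside $Z_1\cup Z_2$. By the Bia\l ynicki-Birula decomposition \cite{BB73}, the open sets $X\setminus Z_2$ and $X\setminus Z_1$ are the two normal bundles. Both projectivizations are identified with $(X\setminus(Z_1\cup Z_2))/\bbC^*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Tango}]
Let $\sS$ and $\sQ$ be the pull-backs of the tautological subbundle and quotient bundle. Let $a,b\geq1$ be the largest integers such that $c_a(\sS^*)\neq0$ and $c_b(\sQ)\neq0$ in rational cohomology. We follow Tango's argument. The relation $c(\sS)c(\sQ)=1$ gives $c_a(\sS^*)c_b(\sQ)=0$. By Kleiman's transversality theorem, these two classes are represented by effective cycles meeting properly. The cycles are therefore disjoint, and Corollary \ref{Drum} gives $N\geq a+b\geq\iota_X$.

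Assume that $N=\iota_X$, that $\rho(X)=1$ and that $X$ is not a projective space. Then $a=k$ and $b=N-k$. For every hyperplane $H\subset\bbC^N$ and every $p\notin H$, the zero loci
\[
Z_H=\{x\mid\sS_x\subset H\},\qquad Z_p=\{x\mid p\in\sS_x\}
\]
are thus non-empty and disjoint. Their components have codimensions at most $k$ and $N-k$. By Theorem \ref{Main}, these codimensions are exact, and any component of $Z_H$ and any component of $Z_p$ are the source and the sink of an equalized action.

We claim that $X$ is homogeneous. Let $C$ be a rational curve of degree $\iota_X$, and let $u,v\in C$ be general. Since $f$ is finite, we can choose $H\supset\sS_u$ and $p\in\sS_v\setminus H$. We get an action with $u$ in its source and $v$ in its sink. By bend-and-break, $C$ does not move with $u$ and $v$ fixed, so it is an orbit closure. Varying $u$ and $v$, we see that $C$ lies in a single orbit of $\Aut^\circ(X)$. The curves of degree $\iota_X$ cover $X$ and form a proper family. As $\rho(X)=1$, chains of them join any two points \cite[IV.4.14]{Kol96}. This proves the claim.

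Write $X=G/P$ with $G=\Aut^\circ(X)$, and let $\omega$ be the corresponding fundamental weight. Up to conjugation, our action is given by a dominant coweight $\lambda$. Its general orbit closure is a line, so $\langle\omega-w_0\omega,\lambda\rangle=1$. All simple roots occur in $\omega-w_0\omega$ with positive integer coefficients. Hence $\lambda$ is the fundamental coweight of a simple root occurring with coefficient one. The tables of fundamental weights leave three possibilities. In each of them we take $H$ and $p$ general, so that $\sN_{Z_H/X}=\sS^*|_{Z_H}$ and $\sN_{Z_p/X}=\sQ|_{Z_p}$.

\begin{enumerate}[label=(\alph*)]
\item $X=\Gr(k',N)$ with $2\leq k'\leq N-2$, and the fixed components are $\Gr(k',N-1)$ and $\Gr(k'-1,N-1)$. Then $k\in\{k',N-k'\}$. Both normal bundles have determinant $\sO(1)$, so $f^*\sO(1)=\sO(1)$. Hence $f$ is finite of degree one, and it is an isomorphism.

\item $X=\OG(m,2m+1)$ with $m\geq3$, and both fixed components have codimension $m$. Then $k=m$ and $N=2k$.

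\item $X=Q^{2m}$ with $m\geq4$, and both fixed components are linear spaces $\bbP^m$, with normal bundle $\Omega_{\bbP^m}(2)$. Let $h$ be the hyperplane class. Up to codimension two, both $c(\sS^*)$ and $c(\sQ)$ equal $(1+h)^{m+1}/(1+2h)$. The codimension two part of $c(\sS)c(\sQ)$ is then $(3-m)h^2\neq0$, a contradiction.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Corollary \ref{Tube}]
The case $n=1$ is clear, so assume that $n\geq2$. The pairs of points joined by a chain of degree less than $2n$ form a closed subset of $X\times X$. If one pair is at distance $2n$, then so is a general pair $(x,y)$, and $X\not\simeq\bbP^n$. Theorem \ref{Main} gives a $\bbC^*$-action with all weights $1$ at $x$ and all weights $-1$ at $y$. By \cite[Theorem 1.2]{LiuY23}, the existence of such an action for a general pair characterizes the irreducible Hermitian symmetric spaces of tube type among manifolds of Picard number one.

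Conversely, these spaces carry equalized actions with isolated source and sink \cite[Theorem 1.1]{LiuY23}, and we conclude by Lemma \ref{Converse}.
\end{proof}

\end{document}
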